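\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Lm{\mathcal{L}_m}
\def\dd{\mathrm{d}}
\def\t{\tilde}
\def\vt{\vartheta}

\begin{document}

\title{Analytical stellar solutions and the range of their scalar hair in entangled relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the analytical external spherical solutions of entangled relativity to the center of the star. The general static perfect fluid star is obtained by quadratures, through a transformation that turns stars of general relativity into stars of entangled relativity. An explicit example with a subluminal speed of sound is given. We then find a necessary and sufficient condition, in closed form, for an external solution to be produced by a regular, possibly anisotropic, star of non-negative density and pressure. For the on-shell Lagrangian $\Lm=-\rho$, the scalar charge is bounded from below by the compactness. In particular, a fluid star of mass $m$ and radius $R_*$ whose density does not increase outward has $2m/R_*<8/9$ and an Eddington parameter $\gamma>1+2m/(5R_*)$, whatever its equation of state. The coefficient $2/5$ is optimal. A lower bound on the charge also holds without spherical symmetry.
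\end{abstract}
\maketitle

%--------------------------------------------------
\section{Introduction}

Entangled relativity is a theory of gravity whose action couples matter and curvature multiplicatively, so that it cannot be written without matter \cite{ludwig,minazzoli18}. It has a scalar degree of freedom, which is sourced by the difference between the trace $T$ of the stress-energy tensor and the on-shell matter Lagrangian $\Lm$. Compact objects can therefore carry scalar hair \cite{arruga20}.

Arruga and Minazzoli \cite{AM} showed that the field outside a spherical object is a conformal image of the Fisher--Just--Janis--Newman--Winicour solution \cite{fisher}, with a mass $m$ and a hair parameter $\alpha$. They matched it numerically to polytropic stars for $\Lm=T$, $-\rho$ and $P$, and proposed to fit $m$, $\alpha$ and the radius to observations. Since then, Chehab and Minazzoli \cite{CM} have expressed the external parameters as integrals over the star, following the treatment of Brans-Dicke stars by Chauvineau and Nguyen \cite{CN}, and have evaluated these integrals numerically. Chauvineau \cite{chauvineau} has studied weak field stars in a family of theories that contains entangled relativity. These works give no analytical interior with hair, and do not determine which external solutions belong to stars.

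In ordinary scalar-tensor theories, there are approximate analytical stars \cite{HB,YS} and an exact star for a particular coupling \cite{yazadjiev}. Tsuchida, Kawamura and Watanabe \cite{TKW} found necessary conditions on the external parameters, assuming that the sum of the matter and scalar energy densities decreases outward. Their conditions do not bound the charge from below.

Here we give the general fluid star, interior included (Theorem~\ref{th:general}), and the exact set of external solutions that stars can produce (Theorem~\ref{th:range}). We also prove stronger bounds for fluid stars (Theorem~\ref{th:fluid}) and a bound for bodies of any shape (Theorem~\ref{th:shape}). None of these results assumes a particular equation of state. The proofs are in the appendices.

%--------------------------------------------------
\section{Field equations}

The action of entangled relativity is proportional to $\int \dd^4x\sqrt{-g}\,\Lm^2/R$. Where $\Lm$ and $R$ do not vanish and gravity is attractive, its field equations are equivalent to \cite{ludwig,AM}
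\be
G_{\mu\nu}=\frac{8\pi}{\sqrt\phi}T_{\mu\nu}+\frac1\phi\left(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box\right)\phi,
\qquad
\frac3\phi\Box\phi=\frac{8\pi}{\sqrt\phi}\left(T-\Lm\right),
\label{eq:field}
\ee
with $G=c=1$ and $\phi\to1$ at infinity. All our results concern Eqs.~(\ref{eq:field}), which imply the conservation equation of the theory. As in \cite{AM,chauvineau}, a vacuum region stands for the limit of vanishingly small matter content.

The Einstein frame is defined by $\t g_{\mu\nu}=\phi g_{\mu\nu}$, $\phi=e^{-2\varphi/\sqrt3}$ and $\t T^\mu{}_\nu=\phi^{-3/2}T^\mu{}_\nu$. Let $\rho$ be the energy density of static matter and $P$ its mean pressure, so that $T=-\rho+3P$. Equations~(\ref{eq:field}) become
\be
\t R_{\mu\nu}=2\partial_\mu\varphi\partial_\nu\varphi+8\pi\left(\t T_{\mu\nu}-\tfrac12\t g_{\mu\nu}\t T\right),
\qquad
\t\Box\varphi=-4\pi\left[a(\t\rho+3\t P)+b\t P\right],
\label{eq:einstein}
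\ee
where $a$ and $b$ are constants. With $\vt_0:=\arctan a$ and $\hat b:=b\cos\vt_0$, the three Lagrangians of \cite{AM} give
\be
\begin{array}{c|cccc}
\Lm & a & b & \vt_0 & \hat b\\ \hline
T & 0 & 0 & 0 & 0\\
-\rho & 0 & \sqrt3 & 0 & \sqrt3\\
P & -1/\sqrt3 & 5/\sqrt3 & -\pi/6 & 5/2
\end{array}
\label{eq:table}
\ee
We allow any $a$ and $b$ such that $|\hat b|<3$. This also covers the Einstein frame equations of Brans-Dicke theory with $\omega>0$, for which $(a,b)=(-1,6)/\sqrt{2\omega+3}$.

%--------------------------------------------------
\section{Spherical stars in the Einstein frame}

We write the metric as
\be
\dd\t s^2=-e^{2U}\dd t^2+e^{-2U}\left(\dd l^2+y^2\dd\Omega^2\right),
\label{eq:metric}
\ee
and denote $\dd/\dd l$ by a prime. The radial and tangential pressures are $P_r$ and $P_t$, with $3P=P_r+2P_t$.

A solution on $0\le l<\infty$ is called \textit{regular} if it has the following properties:
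\begin{itemize}
\item $U$, $\varphi$ and $y$ are $C^1$ and piecewise smooth, and $U,\varphi\to0$ at infinity;
\item $y(0)=0$, $y'(0)=1$, and $y>0$ for $l>0$;
\item $\rho$, $P_r$ and $P_t$ are bounded, and vanish beyond some $l_s$.
\end{itemize}
A \textit{star} is a regular solution with $\rho\ge0$, $\rho\not\equiv0$ and $P\ge0$. A \textit{fluid star} is a star with $P_r=P_t$ whose pressure is positive near the center.

Let us define
\begin{gather}
(\sigma,p_r,p_t,p):=4\pi y^2e^{-2U}(\t\rho,\t P_r,\t P_t,\t P),\qquad \Pi:=\int_0^l p\,\dd l,\label{eq:def1}\\
x:=yy',\qquad M:=y^2U'=k\cos\vt,\qquad Q:=-y^2\varphi'=k\sin\vt,\label{eq:def2}
\end{gather}
where $k\ge0$. Thus $M$ and $Q$ are the mass and scalar charge inside the sphere $l$, and $(k,\vt)$ are their polar coordinates. The field equations are equivalent to (see Appendix~\ref{app:reduction})
\begin{align}
x^2-y^2-k^2&=2y^2p_r,\label{eq:E1}\\
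x'&=1+2p_r+2p_t,\label{eq:E2}\\
M'&=\sigma+3p,\label{eq:E3}\\
Q&=aM+b\Pi.\label{eq:E4}
\end{align}
At the surface, Eq.~(\ref{eq:E4}) and the integral of Eq.~(\ref{eq:E3}) are the relations used in \cite{CN,CM}. Equation~(\ref{eq:E3}) shows that every star satisfies
\be
k\ge M\ge3\Pi\ge0.\label{eq:order}
\ee
Near the center, $k$, $\Pi$, $x-l$ and $y-l$ are all $O(l^3)$.

For $l\ge l_s$, the functions $k$, $\vt$ and $\Pi$ take constant values $k_s$, $\vt_s$ and $\Pi_s$. There $x'=1$ and $y^2=x^2-k_s^2>0$, which forces $x>k_s$. With $r:=x+k_s$, one has $y^2=r(r-2k_s)$, and Eq.~(\ref{eq:def2}) integrates to
\be
e^{2U}=\left(1-\frac{2m}{\beta r}\right)^{\beta},\qquad
e^{\varphi}=\left(1-\frac{2m}{\beta r}\right)^{\frac{\alpha}{1+\alpha^2}},
\label{eq:ext}
\ee
where
\be
m=k_s\cos\vt_s>0,\qquad \alpha=-\tan\frac{\vt_s}2\in(-1,1),\qquad \beta=\cos\vt_s=\frac{1-\alpha^2}{1+\alpha^2}.
\label{eq:param}
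\ee
This is the external solution of \cite{AM}. Its scalar charge is $q:=m\tan\vt_s$. We write $r_s:=r(l_s)$ and define the compactness by
\be
C:=\frac{k_s}{r_s}=\frac{m}{\beta r_s}<\frac12 .
\ee

%--------------------------------------------------
\section{Generic fluid solutions}

Equations (\ref{eq:E1}) and (\ref{eq:E2}) involve neither $a$, $b$ nor $\vt$. For a fluid, the second one can be integrated, and Eq.~(\ref{eq:E4}) then gives $\vt$ algebraically. This leads to the following result, which is proved in Appendix~\ref{app:general}.

\begin{theorem}\label{th:general}
(i) Every fluid star is given, for all $l>0$, in terms of its function $\Pi(l)$ by
\begin{gather}
y^2=l^2+8\int_0^l\Pi\,\dd l,\qquad k^2=(l+4\Pi)^2-(1+2\Pi')\,y^2,\label{eq:G1}\\
\vt=\vt_0+\arcsin\frac{\hat b\,\Pi}{k},\label{eq:G2}\\
U=-\int_l^\infty\frac{k\cos\vt}{y^2}\,\dd l,\qquad \varphi=\int_l^\infty\frac{k\sin\vt}{y^2}\,\dd l,\label{eq:G3}\\
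p=\Pi',\qquad \sigma=(k\cos\vt)'-3\Pi'.\label{eq:G4}
\end{gather}

(ii) Conversely, let $\Pi$ be a non-decreasing, piecewise smooth $C^1$ function that vanishes exactly at $l=0$ and is constant for $l\ge l_s$. Assume that Eq.~(\ref{eq:G1}) gives $k^2\ge9\Pi^2$, and that $\Pi'$ and $k'$ are $O(l^2)$. Then Eqs.~(\ref{eq:G1}--\ref{eq:G4}) define a regular perfect fluid solution, which coincides with (\ref{eq:ext}) for $l\ge l_s$.

(iii) If $\Pi$ is taken from a fluid star of general relativity with $P\le\rho$, this solution is a fluid star for each of the three Lagrangians in (\ref{eq:table}).
\end{theorem}

In case (iii), $k_s$ and $r_s$ are the mass and the areal radius of the star of general relativity. Each exact star of this kind therefore gives an exact star of entangled relativity, whose hair follows from Eqs.~(\ref{eq:param}) and (\ref{eq:G2}) without any fit. As with the generating functions of general relativity \cite{generating}, the equation of state is an output. It generally differs from that of the initial star.

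For constant $\vt$ in vacuum, the transformation reduces to that of Buchdahl \cite{buchdahl59a}. Related constructions with matter appear in \cite{yazadjiev,soviet}. What is specific here is Eq.~(\ref{eq:G2}): the angle varies through the star so as to solve the scalar equation of a theory that is fixed in advance.

%--------------------------------------------------
\subsection{An explicit star}
\label{sec:example}

Take $\Lm=-\rho$ and start from Buchdahl's gaseous sphere \cite{buchdahl67}. We choose the unit of length such that $l_s=\pi$, and a parameter $0<\epsilon\le1/6$. For $0\le l\le\pi$, Eqs.~(\ref{eq:G1}) and (\ref{eq:G2}) are solved by
\begin{gather}
\Pi=\frac{\epsilon^2(l-\sin l\cos l)}{4(1-\epsilon^2)},\qquad
y^2=\frac{l^2-\epsilon^2\sin^2 l}{1-\epsilon^2},\qquad
k=\frac{\epsilon(\sin l-l\cos l)}{1-\epsilon^2},\label{eq:ex1}\\
\sin\vt=\frac{\sqrt3\,\epsilon}{4}\,\frac{l-\sin l\cos l}{\sin l-l\cos l}.
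\end{gather}
At the surface, one finds $r_s=\pi/(1-\epsilon)$ and $C=\epsilon/(1+\epsilon)$. The external solution has $\alpha<0$ and
\be
\beta^2=1-\frac{3C^2}{16(1-C)^2},\qquad 0<C\le\frac17 .
\ee
We check in Appendix~\ref{app:example} that $\rho$ and $P$ are positive inside the star and decrease to zero at its surface, with $0<\dd P/\dd\rho<1$.

%--------------------------------------------------
\section{External solutions that stars can produce}

Let $\lambda:=3\Pi_s/k_s$. When $b\neq0$, Eq.~(\ref{eq:E4}) shows that $\lambda$ is a function of the hair parameter alone:
\be
\lambda=\frac3b\left(\sin\vt_s-a\cos\vt_s\right)=-\frac3b\,\frac{2\alpha+a(1-\alpha^2)}{1+\alpha^2}.
\label{eq:lambda}
\ee

\begin{theorem}\label{th:range}
Let $b\ne0$ and $w>0$. Consider the external solution (\ref{eq:ext}) with $m>0$ and $|\alpha|<1$, on the region $r\ge r_s>2m/\beta$, and define $\lambda$ by Eq.~(\ref{eq:lambda}). This solution extends to a star with $P\le w\rho$ if and only if
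\be
0<\lambda\le\frac{3w}{1+3w}\,\beta
\qquad\text{and}\qquad
C<\frac{2\lambda}{(1+\lambda)^2}.
\label{eq:range}
\ee
The star can then be chosen with $P_r\ge0$ and $P_t\ge0$.
\end{theorem}

The proof is in Appendix~\ref{app:range}. The stars constructed there are anisotropic, and approach thin shells as the second inequality is saturated. Fluid stars obey further restrictions, which are proved in Appendix~\ref{app:fluid}.

\begin{theorem}\label{th:fluid}
(i) Every fluid star has $\lambda<3/4$.

(ii) Let $\Lm=-\rho$. Every fluid star whose density $\rho$ does not increase outward has $C<4/9$ and
\be
\sqrt{3(1-\beta^2)}=\lambda\ \ge\ \lambda_0(C):=\frac{9}{8C}\left[1-\sqrt{\frac{1-2C}{2C}}\,\arcsin\sqrt{2C}\right]-\frac34 .
\label{eq:fluidbound}
\ee
The function $\lambda_0$ is increasing, and satisfies $\lambda_0\ge\frac35C$ and $\lambda_0=\frac35C+\frac{24}{35}C^2+O(C^3)$. Stars of constant density have $\lambda=\lambda_0(C)+O(C^3)$, so both coefficients are optimal.
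\end{theorem}

For $\Lm=-\rho$, hydrostatic equilibrium reads $P'=-(\rho+P)U'$. Part (ii) therefore applies to every equation of state in which $\rho$ is a non-decreasing function of $P$. Unlike \cite{TKW}, it requires no assumption on the energy density of the scalar field.

We now go through the three branches of \cite{AM}.

%--------------------------------------------------
\subsection{The branch $\alpha_0$}

For $\Lm=T$, one has $Q=0$, and the stars are those of general relativity. The parameter $\lambda$ is no longer fixed by the external solution, but the inequalities (\ref{eq:range}) still hold for $\lambda=3\Pi_s/k_s$. Eliminating $\lambda$ gives $1-2C>(1+6w)^{-2}$. This is Andr\'easson's sharp bound \cite{andreasson,KS}, of which Theorem~\ref{th:range} is the extension to stars with hair.

%--------------------------------------------------
\subsection{The branch $\alpha_-$}

For $\Lm=-\rho$, the conditions (\ref{eq:range}) read
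\be
\alpha<0,\qquad
\frac{1-\sqrt{1-2C}}{1+\sqrt{1-2C}}<\sqrt{3(1-\beta^2)}\le\frac{3w}{1+3w}\,\beta .
\label{eq:rangerho}
\ee
No star has a Schwarzschild exterior, and the hair cannot be made small at fixed compactness by a choice of matter. The reason is that the pressure needed to support the star is also the source of the scalar field.

In the other direction, $P\le\rho$ gives the sharp bound $\beta\ge4/\sqrt{19}\simeq0.918$. For fluid stars, Theorem~\ref{th:fluid}(i) gives $\beta>\sqrt{13}/4\simeq0.901$ with no upper bound on $P/\rho$. The lowest value found numerically in \cite{AM} is $0.975$.

%--------------------------------------------------
\subsection{The branch $\alpha_+$}

For $\Lm=P$, where $P$ is the mean pressure if the star is anisotropic, one has $\lambda=\frac65\sin(\vt_s+\pi/6)$. The first condition in (\ref{eq:range}) becomes
\be
-1<\sqrt3\,\frac qm\le\frac{2w-1}{1+3w}.
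\label{eq:rangeP}
\ee
Hence $\beta>\sqrt3/2$ for all stars. The sign $\alpha>0$ is guaranteed for $w<1/2$, whereas both signs occur for $w>1/2$.

For dilute stars, $w\to0$, and Eq.~(\ref{eq:rangeP}) gives $\beta\to\sqrt3/2\simeq0.866$. This is consistent with the lowest value $0.88$ found in \cite{AM} and with the weak field limit of the formulas of \cite{CM}. It corrects the remark in \cite{AM} that $\beta$ returns to $1$ at low density on this branch.

%--------------------------------------------------
\section{Observables in the original frame}

In the original frame, $g_{\mu\nu}=\t g_{\mu\nu}/\phi$. From Eq.~(\ref{eq:ext}), the areal radius of the star and the Eddington parameter of its far field are
\be
R_*=r_s\,(1-2C)^{\frac12\left(1-\cos\vt_s-\frac{1}{\sqrt3}\sin\vt_s\right)},
\qquad
\gamma=\frac{\sqrt3\,m+q}{\sqrt3\,m-q}.
\ee
Let $\Lm=-\rho$. Then $0<\vt_s<\pi/6$, so the exponent is negative and $R_*>r_s$. Since $m<k_s$, one has $m/R_*<C$. Moreover, $q/m>\sin\vt_s=\lambda/\sqrt3$. The stars of Theorem~\ref{th:fluid}(ii) therefore satisfy
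\be
\frac{2m}{R_*}<\frac89,\qquad
\frac qm>\frac{\lambda_0(m/R_*)}{\sqrt3},\qquad
\gamma-1>\frac{2\lambda_0(m/R_*)}{3-\lambda_0(m/R_*)}>\frac25\,\frac m{R_*}.
\label{eq:obs}
\ee
Dilute stars of constant density show that the coefficient $2/5$ is optimal.

For example, $m/R_*=0.2$ gives $\lambda_0\simeq0.158$, so that $q/m>0.09$ and $\gamma>1.11$. The ratio $q/m$ controls the dipolar radiation of a pulsar with a white dwarf companion, which was estimated from numerical stellar models in \cite{CM}. Equation~(\ref{eq:obs}) bounds it from below for all monotonic equations of state at once.

%--------------------------------------------------
\subsection{Comment on non-spherical bodies}

A lower bound on the charge survives without spherical symmetry. Consider a static solution $\dd\t s^2=-e^{2U}\dd t^2+e^{-2U}h_{ij}\dd x^i\dd x^j$ on $\mathbb R\times\mathbb R^3$, whose fields are $C^1$ with locally bounded second derivatives. We assume the same fall-off as in the spherical case,
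\be
h_{ij}=\delta_{ij}+O(|\mathbf x|^{-2}),\qquad U=-\frac m{|\mathbf x|}+O(|\mathbf x|^{-2}),\qquad \varphi=\frac q{|\mathbf x|}+O(|\mathbf x|^{-2}),
\label{eq:falloff}
\ee
with the corresponding decay of two derivatives.

\begin{theorem}\label{th:shape}
Let $\Lm=-\rho$, and let the matter have compact support and arbitrary stresses with $0\le P\le\rho$. If $U\le-u_0$ wherever there is matter, with $0<u_0\le3/8$, then
\be
q\ge\frac m{\sqrt3}\left(1-\frac{3u_0}8\right)\sinh\frac{u_0}2 .
\label{eq:shape}
\ee
\end{theorem}

The proof is in Appendix~\ref{app:shape}. The leading term $mu_0/(2\sqrt3)$ is optimal. Indeed, for small $C$, stars close to the lower bound in (\ref{eq:rangerho}) have $u_0\simeq C$ and $q/m\simeq C/(2\sqrt3)$.

%--------------------------------------------------
\section{Conclusion}

The static spherical fluid stars of entangled relativity can be written by quadratures from the center to infinity, for each of the three usual on-shell Lagrangians. The matching to the external solution is then exact. The parameters of that solution cannot be chosen freely: Eq.~(\ref{eq:range}) is the exact domain that stars produce when anisotropic pressures are allowed, and fits to observations can be restricted to it.

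For monotonic fluid stars with $\Lm=-\rho$, Eq.~(\ref{eq:fluidbound}) restricts the domain further. This bound holds at every compactness, but we have shown it to be optimal only through order $C^2$. The exact boundary for such stars remains open, as does the effect of rotation.

\appendix

%------------------------------------
\section{Reduction of the field equations}
\label{app:reduction}

For $\dd\t s^2=-e^{2U}\dd t^2+e^{-2U}h_{ij}\dd x^i\dd x^j$, the standard static identities are
\be
\t R_{tt}=e^{4U}\Delta U,\qquad \t R_{ij}=R_{ij}[h]-2\partial_iU\partial_jU+h_{ij}\Delta U,\qquad \t\Box\varphi=e^{2U}\Delta\varphi,
\ee
where $\Delta$ is the Laplacian of $h$. Equations~(\ref{eq:einstein}) are thus equivalent to
\begin{align}
\Delta U&=4\pi e^{-2U}(\t\rho+3\t P),\qquad \Delta\varphi=-a\Delta U-4\pi b\,e^{-2U}\t P,\label{eq:A1}\\
R_{ij}[h]&=2\partial_iU\partial_jU+2\partial_i\varphi\partial_j\varphi+8\pi\left(\t T_{ij}-3e^{-2U}\t P\,h_{ij}\right).\label{eq:A2}
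\end{align}
Now let $h=\dd l^2+y^2\dd\Omega^2$. Equations~(\ref{eq:A1}) give (\ref{eq:E3}) and $Q'=aM'+bp$. The latter is (\ref{eq:E4}), because $M(0)=Q(0)=0$. The angular and radial eigenvalues of the Ricci tensor of $h$ are $(1-x')/y^2$ and $-2y''/y$. The angular part of Eq.~(\ref{eq:A2}) is therefore (\ref{eq:E2}). The radial part is $yy''=2p_t-k^2/y^2$, which becomes (\ref{eq:E1}) once $yy''=x'-x^2/y^2$ and Eq.~(\ref{eq:E2}) are used.

For a fluid, the derivative of Eq.~(\ref{eq:E1}) is
\be
(y^2p)'=4xp-MM'-QQ'.\label{eq:euler}
\ee
If $\Lm=-\rho$, then $QQ'=3\Pi p$ and $(\ln\phi^{3/2})'=3\Pi/y^2$. Inserting $y^2p=4\pi y^4e^{-2U}\phi^{-3/2}P$ in Eq.~(\ref{eq:euler}) gives $P'=-(\rho+P)U'$.

%------------------------------------
\section{Check of the general fluid solution}
\label{app:general}

(i) For a fluid, Eq.~(\ref{eq:E2}) reads $x'=1+4\Pi'$, so that
\be
x=l+4\Pi.\label{eq:first}
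\ee
With $(y^2)'=2x$ and Eq.~(\ref{eq:E1}), this gives (\ref{eq:G1}). For $l>0$, one has $\Pi>0$, and hence $M>0$ by (\ref{eq:order}). Equation~(\ref{eq:E4}) can be written as $k\sin(\vt-\vt_0)=\hat b\,\Pi$. Since $|ab|<3(1+a^2)$ and $3\Pi\le M$,
\be
\frac{k\cos(\vt-\vt_0)}{\cos\vt_0}=M+aQ=(1+a^2)M+ab\,\Pi>0,
\ee
which selects the branch (\ref{eq:G2}). Equations (\ref{eq:G3}) and (\ref{eq:G4}) follow from (\ref{eq:def1}), (\ref{eq:def2}) and (\ref{eq:E3}).

(ii) The argument of the arcsine is bounded by $|\hat b|/3<1$, so $\vt$ is well defined. Equations (\ref{eq:E1}--\ref{eq:E4}) hold by construction. The functions $x$, $k\cos\vt$ and $k\sin\vt$ are continuous, and $k=O(l^3)$, so $y$, $U$ and $\varphi$ are $C^1$. From
\be
k\vt'=\frac{\hat b\,(\Pi'-\Pi k'/k)}{\cos(\vt-\vt_0)}=O(l^2),
\ee
one gets $\sigma=O(l^2)$. The density and the pressure are therefore bounded. For $l>l_s$, Eq.~(\ref{eq:G1}) gives $(k^2)'=2x-2x=0$. Hence $k$ and $\vt$ are constant there, $\sigma=p=0$, and the integrals (\ref{eq:G3}) converge.

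(iii) A fluid star of general relativity is a fluid star with $a=b=0$. It has $k=M$, and its function $\Pi$ satisfies the assumptions of (ii). The condition $P\le\rho$ means that $k'\ge4p$. In the new solution, $k'=M'\cos\vt+Q'\sin\vt$, that is,
\be
\frac{\cos(\vt-\vt_0)}{\cos\vt_0}\,\sigma=k'-\left[3\cos\vt+(3a+b)\sin\vt\right]p.\label{eq:density}
\ee
In the three cases (\ref{eq:table}), $|3a+b|\le\sqrt3$, so the bracket is at most $\sqrt{12}<4$. Thus $\sigma\ge0$, and $\sigma>0$ wherever $p>0$. \qed

%------------------------------------
\section{Speed of sound in the explicit star}
\label{app:example}

For the functions (\ref{eq:ex1}), let $j:=p/k'=\epsilon\sin l/(2l)$. It decreases from $\epsilon/2\le1/12$ to $0$, and satisfies $j'=-\frac12(1-4j^2)k/y^2$. Since $k'\ge4p$, Theorem~\ref{th:general}(iii) applies. Both $p$ and $k'$ vanish at $l=\pi$, and so does $\sigma$, by Eq.~(\ref{eq:density}).

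The ratio $\Pi/k$ is the average of $j$ over $[0,l]$ with the positive weight $k'$. It is therefore decreasing and not smaller than $j$, so $\vt'\le0$ and $\sin\vt\ge\sqrt3\,j$. Equation~(\ref{eq:density}) gives
\be
\chi:=\frac\rho P=\frac1{j\cos\vt}-\sqrt3\tan\vt-3\ \ge\ \frac{1-2\sqrt3\,j}{j\cos\vt}>0 .
\ee
Because $\partial\chi/\partial\vt=(\sin\vt-\sqrt3\,j)/(j\cos^2\vt)\ge0$, one has
\be
\chi'\le-\frac{j'}{j^2\cos\vt}=\frac{(1-4j^2)\,U'}{2j^2\cos^2\vt}.
\ee
With $P'=-(1+\chi)PU'<0$, it follows that
\be
\frac{\dd\rho}{\dd P}-1=\chi-1-\frac{\chi'}{(1+\chi)U'}
\ \ge\ \frac{2(\chi^2-1)j^2\cos^2\vt-1+4j^2}{2(1+\chi)j^2\cos^2\vt}
\ \ge\ \frac{1-8\sqrt3\,j+26j^2}{2(1+\chi)j^2\cos^2\vt}.
\ee
The last numerator decreases on $[0,1/12]$ and equals $85/72-2/\sqrt3>0$ at $j=1/12$. Hence $0<\dd P/\dd\rho<1$ inside the star.

%------------------------------------
\section{Proof of Theorem \ref{th:range}}
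\label{app:range}

Equations (\ref{eq:E1}) and (\ref{eq:E2}), with $y'=x/y$, imply the identity
\be
(x-y)'=3p-\frac{k^2-(x-y)^2}{2y^2},
\label{eq:virial}
\ee
whose integral reduces to the virial theorem in the Newtonian limit.

\textit{Necessity.} If $P\le w\rho$, Eq.~(\ref{eq:E3}) gives $m\ge(3+1/w)\Pi_s$, which is the upper bound on $\lambda$. In particular, $\lambda<1$. Let $D:=3\Pi-x+y$. Equation~(\ref{eq:virial}) becomes
\be
D'=\frac{k^2-9\Pi^2}{2y^2}+\Gamma D,\qquad \Gamma:=\frac{6\Pi-D}{2y^2}.
\ee
The function $\Gamma$ is continuous and $O(l)$ at the center, and $D(0)=0$. Therefore
\be
D(l_s)=\int_0^{l_s}\frac{k^2-9\Pi^2}{2y^2}\,\exp\left(\int_l^{l_s}\Gamma\right)\dd l>0 .
\ee
Indeed, the integrand is non-negative by (\ref{eq:order}), and it is positive near $l_s$ because $\rho\not\equiv0$. With $v_s:=\sqrt{1-2C}$, one has at $l_s$
\be
y=r_sv_s,\qquad k=\tfrac12r_s(1-v_s^2),\qquad x=\tfrac12r_s(1+v_s^2).\label{eq:surface}
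\ee
Thus $D(l_s)>0$ means $\lambda>(1-v_s)/(1+v_s)$. For $\lambda<1$, this is equivalent to $\lambda>0$ and $C<2\lambda/(1+\lambda)^2$.

\textit{Sufficiency.} Assume (\ref{eq:range}), and set $z_*:=2\lambda/(1-\lambda^2)$. Choose an integer $n\ge2$ with $N:=2n+1>z_*$. For $0\le z\le z_*$, let
\be
\delta:=N-\sqrt{N^2-(1-\lambda^2)z^2},\qquad X:=1+\lambda z-\delta .
\ee
The function $\delta(z)$ is increasing and convex, with $0\le\delta\le z^2/N$. Hence $X-\sqrt{1+z^2}$ is strictly concave. It vanishes at $z=0$ with slope $\lambda>0$, and equals $-\delta<0$ at $z_*$. It therefore has a unique zero $z_n$ in $(0,z_*)$, and is positive on $(0,z_n)$. Since $1+\lambda z>\sqrt{1+z^2}$ on $(0,z_*)$ and $\delta\to0$, one has $z_n\to z_*$ as $n\to\infty$.

On $0\le z\le z_n$, we use $\xi:=\delta^{1/2n}$ as a radial parameter, so that $z=\xi^n[(2N-\xi^{2n})/(1-\lambda^2)]^{1/2}$. We define
\be
y:=\xi\exp\int_0^\xi(X-1)\frac{\dd\xi}\xi,\qquad l:=\int_0^\xi y\,\frac{\dd\xi}\xi,\qquad k:=zy,\qquad \vt:=\vt_s,
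\ee
and let Eqs.~(\ref{eq:E1}--\ref{eq:E3}) define $p_r$, $p_t$ and $\sigma$. Then $y'=X$, $y\delta'=2n\delta$ and $x-y=\lambda k-\delta y$. From $(1-\lambda^2)z^2=2N\delta-\delta^2$, one finds
\be
(\delta y)'=(N+\lambda z-\delta)\,\delta=\frac{z^2-(\lambda z-\delta)^2}2=\frac{k^2-(x-y)^2}{2y^2}.
\ee
Equation~(\ref{eq:virial}) then gives $3p=\lambda k'$. Hence $3\Pi=\lambda k$, and Eq.~(\ref{eq:E4}) holds by the definition (\ref{eq:lambda}) of $\lambda$.

Since $X\ge1$ and $z$ increases, one has $k'\ge z$. The first condition in (\ref{eq:range}) gives $\sigma=(\beta-\lambda)k'\ge p/w\ge0$. Next, $2p_r=X^2-1-z^2$ lies between $0$ and $2\lambda z$, so $2p_t=\lambda k'-p_r\ge0$. All these quantities are $O(l^n)$, so the density and pressures are bounded.

At $z=z_n$, one has $p_r=0$. The solution thus continues into vacuum with $x$, $y$, $M$ and $Q$ continuous, and Eq.~(\ref{eq:G3}) gives $U$ and $\varphi$. The result is a star with the required $\alpha$. The compactness $C_n$ of its surface satisfies $z_n=C_n/\sqrt{1-2C_n}$, so $C_n\to2\lambda/(1+\lambda)^2$. We choose $n$ such that $C_n>C$. Finally, Eqs.~(\ref{eq:E1}--\ref{eq:E4}) are invariant under a common rescaling of $l$, $y$, $x$, $M$, $Q$ and $\Pi$, which we use to set the mass to $m$. The surface then lies inside $r_s$. \qed

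%------------------------------------
\section{Proof of Theorem \ref{th:fluid}}
\label{app:fluid}

(i) Equation~(\ref{eq:first}) gives $(x^2-y^2-16\Pi^2)'=8lp$. Hence $k_s^2-16\Pi_s^2=8\int_0^{l_s}lp\,\dd l>0$.

(ii) Here $Q=\sqrt3\,\Pi$. Equations (\ref{eq:E1}), (\ref{eq:order}) and (\ref{eq:first}) give $x>k\ge M\ge3\Pi$. The first three steps show that
\be
\eta:=\frac{3k(x-k)}{y^2}-k'\ \ge\ 0.\label{eq:eta}
\ee
This means that the solution of general relativity with the same $\Pi$ has a non-increasing mean density, which is Buchdahl's assumption \cite{buchdahl59b}.

\textit{Step 1: a bound on $M'$.} The Einstein frame areal radius $\t r=ye^{-U}$ increases, since $\t r'/\t r=(x-M)/y^2$. Let $2\mu:=\t r\,[1-(x-M)^2/y^2]$. Equations (\ref{eq:E1}--\ref{eq:E3}) give
\be
\frac{\dd\mu}{\dd\t r}=\sigma+\frac{Q^2}{2y^2},\qquad \sigma=4\pi\t r^2\t\rho .\label{eq:mu}
\ee
Because $Q\ge0$, $\phi$ does not decrease, and $\t\rho=\phi^{-3/2}\rho$ does not increase. Hence $\mu\ge\sigma\t r/3$. Using Eqs.~(\ref{eq:E1}) and (\ref{eq:E3}), this reads
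\be
E:=y^2\left(\frac{3\mu}{\t r}-\sigma\right)=3M(x-M)-\tfrac92\Pi^2-y^2M'\ \ge\ 0 .
\ee

\textit{Step 2: a bound on $p$.} Let $K:=3\Pi(x-M)-\frac32\Pi^2-y^2p$. Equation~(\ref{eq:euler}) gives
\be
K'=3\Pi-(x-3\Pi)p+(M-3\Pi)\sigma .
\ee
We multiply by $y^2$, use $y^2=x^2-M^2-3\Pi^2-2y^2p$ in the first term on the right, and express $y^2p$ in terms of $K$. The result is
\be
y^2K'-(x+3\Pi)K=3\Pi(x-M)(M-3\Pi)+\tfrac32\Pi^2(x-3\Pi)+y^2(M-3\Pi)\sigma\ \ge\ 0 .
\ee
Since $(x+3\Pi)/y^2=[\ln(y\phi^{3/2})]'$, the function $K/(y\phi^{3/2})$ does not decrease. It vanishes at the center, where $K=O(l^4)$. Hence $K\ge0$.

\textit{Step 3: the sign of $\eta$.} From $k^2=M^2+3\Pi^2$ and $kk'=MM'+3\Pi p$, one gets
\be
ky^2\eta=ME+3\Pi K+3\left(M^3+\tfrac92M\Pi^2+\tfrac32\Pi^3-k^3\right).\label{eq:defect}
\ee
We apply $(1+t)^{3/2}\le1+\frac32t+\frac38t^2$, valid for $t\ge0$, to $t=3\Pi^2/M^2$. With $M\ge3\Pi$, this gives
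\be
k^3\le M^3+\tfrac92M\Pi^2+\tfrac{27}8\Pi^4/M\le M^3+\tfrac92M\Pi^2+\tfrac98\Pi^3 .
\ee
The three terms of (\ref{eq:defect}) are thus non-negative, which proves (\ref{eq:eta}).

\textit{Step 4: the compactness.} Let $v:=(x-k)/y>0$ and $z:=k/y$. At the surface, $v=v_s$. Equation~(\ref{eq:E1}) reads $2p=v^2+2vz-1$, so that
\be
y'=v+z,\qquad k'=3vz-\eta,\qquad yv'=v^2-1+\eta .\label{eq:vz}
\ee
The function $B:=y(1+v)-k$ then satisfies $B'=(2v-1)B/y+2\eta$. It is positive near the center, and therefore remains positive. By Eq.~(\ref{eq:surface}), $B(l_s)=\frac12r_s(1+v_s)(3v_s-1)$. Hence $v_s>1/3$, that is, $C<4/9$.

\textit{Step 5: the charge.} For $v>-1$, let
\be
f(v):=\int_0^\infty\frac{\dd t}{v+\cosh t},
\ee
which equals $\arccos v/\sqrt{1-v^2}$ for $|v|<1$. With a dot denoting $\dd/\dd v$, the function $\ddot f$ is positive and decreasing, and
\be
(1-v^2)\dot f=vf-1,\qquad (1-v^2)\ddot f=f+3v\dot f .\label{eq:fode}
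\ee
Let $\Lambda:=yf(v)+k\dot f(v)$, which vanishes at the center. Equations (\ref{eq:vz}) and (\ref{eq:fode}) give
\be
\Lambda'=\left[vf-(1-v^2)\dot f\right]+z\left[f+3v\dot f-(1-v^2)\ddot f\right]+z\ddot f\,\eta=1+z\ddot f\,\eta\ \ge\ 1 .\label{eq:Lambda}
\ee
Thus $l\le\Lambda$, and $4\Pi=x-l\ge x-\Lambda$. At the surface, Eqs.~(\ref{eq:surface}) and (\ref{eq:fode}) give $\Lambda=\frac12r_s[3v_sf(v_s)-1]$. Therefore
\be
4\Pi_s\ge\tfrac32r_s\left[1-v_sf(v_s)\right]-k_s,
\ee
which is (\ref{eq:fluidbound}). Since $\dot f(1)=-1/3$, one can write $\lambda_0=\frac94\int_{v_s}^1\ddot f\,\dd v$, so $\lambda_0$ increases with $C$. Since $\ddot f(1)=4/15$, one also has $\lambda_0\ge\frac35(1-v_s)\ge\frac35C$.

\textit{Step 6: optimality.} Take $\rho$ constant, so that $P=\rho\,(e^{U(l_s)-U}-1)$, and let the central value of $P/\rho$ tend to zero. In this Newtonian limit, $z$, $\sigma$, $P/\rho$ and $\Pi/k$ are $O(C)$ uniformly in the star. Consequently, $p$, $\Pi/y$, $\varphi$ and $K/y^2$ are $O(C^2)$. The density $\t\rho$ is then constant up to a factor $1+O(C^2)$, and Eq.~(\ref{eq:mu}) gives $E/y^2=O(C^3)$. Equation~(\ref{eq:defect}) yields $\eta=O(C^3)$. By Eq.~(\ref{eq:Lambda}) and $k_s\simeq Cl_s$,
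\be
\lambda-\lambda_0(C)=\frac3{4k_s}\int_0^{l_s}z\ddot f\,\eta\,\dd l=O(C^3).
\ee
This completes the proof. \qed

%------------------------------------
\section{Proof of Theorem \ref{th:shape}}
\label{app:shape}

We use the positive mass theorem \cite{pmt}: a complete asymptotically flat metric on $\mathbb R^3$ with non-negative integrable scalar curvature has non-negative ADM mass. Bartnik's version covers the regularity assumed here. The idea of applying it to a conformal rescaling of a static solution comes from Bunting and Masood-ul-Alam \cite{BM}.

Let $u:=-U$ and $s:=\varphi/\sqrt3$. Equations (\ref{eq:A1}) and $0\le P\le\rho$ give $\Delta u\le4\Delta s\le0$. By the maximum principle, $0\le4s\le u$. The trace of Eq.~(\ref{eq:A2}) is
\be
R[h]=2|\nabla u|^2+6|\nabla s|^2+12\Delta s .
\ee
Define
\be
\tau:=\frac{u-u_0}2,\qquad \nu:=\frac{12}{8-3u_0},\qquad F:=\cosh\tau+\nu s\ \ge\ 1 .
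\ee
The metric $F^4h$ is complete, and its scalar curvature is $F^{-5}$ times
\be
R[h]F-8\Delta F=2\nu s|\nabla u|^2+6F|\nabla s|^2-4\sinh\tau\,\Delta u+(12F-8\nu)\Delta s .
\ee
The first two terms are non-negative, and the last two vanish outside the matter. Inside it, $\tau\ge0$ and $4s\le u_0+2\tau$, so the sum of the last two terms is at least
\be
|\Delta s|\left[16\sinh\tau-12(\cosh\tau-1)-6\nu\tau\right].
\ee
The bracket vanishes at $\tau=0$. Its derivative is $16\cosh\tau-12\sinh\tau-6\nu\ge\sqrt{112}-576/55>0$, because $u_0\le3/8$. The scalar curvature of $F^4h$ is therefore non-negative. It is $O(|\mathbf x|^{-4})$, and hence integrable.

By (\ref{eq:falloff}), $h$ has zero mass, and
\be
F=\cosh\frac{u_0}2+\left(\frac{\nu q}{\sqrt3}-\frac m2\sinh\frac{u_0}2\right)\frac1{|\mathbf x|}+O(|\mathbf x|^{-2}).
\ee
The mass of $F^4h$ is a positive multiple of the expression in parentheses. Its non-negativity is Eq.~(\ref{eq:shape}). \qed

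\end{document}
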